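\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ddim}{\operatorname{ddim}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A light metric spanner for every stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gottlieb proved that metrics with doubling constant $\lambda=2^{\ddim}$ have $(1+\eps)$-stretch spanners of lightness $(\ddim/\eps)^{O(\ddim)}$. Later work found the correct power of $1/\eps$, but left a gap exponential in $\ddim$. We study the optimal lightness as a joint function of $\lambda$ and the stretch. For stretch $1+\eps$ with $\frac{2.01}{2^k-1}\le\eps<\frac4{2^k}$ it is $\Theta((2\lambda)^k)$, where the implied constants are absolute. For stretch strictly between $4m-1$ and $4m+1$ it is $O(\lambda^{1/m})$, and this exponent is best possible under the girth conjecture. For every stretch $t\ge2$ it is $(\lambda t)^{\Theta(1/t)}$, once $\lambda$ exceeds an absolute constant.

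The last bound gives the rate at which lightness tends to $1$. As a consequence, the optimal lightness in $\mathbb R^3$ is $1+\Theta(\frac{\log t}t)$, whereas $1+O(\frac1t)$ is attainable in the plane.
\end{abstract}

\section{Introduction}
Let $(S,d)$ be a metric on $n$ points, and weight each pair of points by its distance. A graph $R$ on $S$ is a \emph{$t$-stretch spanner} if its shortest path distance satisfies $d_R(u,v)\le t\,d(u,v)$ for all $u,v$. Its \emph{lightness} is its total weight divided by the weight of a minimum spanning tree ($\MST$) of $S$. Write $W(\lambda,t)$ for the supremum, over finite metrics with doubling constant at most $\lambda=2^{\ddim}$, of the least lightness of a $t$-stretch spanner.

Gottlieb \cite{Got15} was the first to bound $W(\lambda,1+\eps)$. He achieved lightness $(\ddim/\eps)^{O(\ddim)}$ in time $(\ddim/\eps)^{O(\ddim)}n\log^2n$. Borradaile, Le and Wulff-Nilsen \cite{BLW19} improved the lightness to $\eps^{-O(\ddim)}$. Le and Solomon \cite{LS23} reached $\tilde O(\eps^{-(\ddim+1)})$ for constant dimension, and La et al.\ \cite{La26} proved a lower bound of $\Omega(\eps^{-(\ddim+1)})$ for integer $\ddim\ge2$. Apart from logarithms, these bounds still differ by a factor $2^{O(\ddim)}=\lambda^{O(1)}$. At constant stretch this factor is as large as the bound itself, so they do not identify the exponent of $\lambda$. For larger stretch, Filtser and Neiman \cite{FN22} obtained stretch $O(t)$ with lightness $O(t\lambda^{1/t}\log^2n)$. We prove the following.

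\begin{theorem}\label{thm:main}
Let $\lambda\ge3$ and $k,m\ge1$ be integers, and let $0<\delta\le1$.
\begin{enumerate}
\item Small stretch: Every metric with doubling constant at most $\lambda$ has a spanner with
\[
\text{stretch }\ 1+(1+\delta)\frac{2}{2^k-1}\qquad\text{and lightness }\ O(\delta^{-3})\cdot(2\lambda)^k,
\]
which can be built in time $(2^k/\delta)^{O(\ddim)}n\log^2n$. Conversely, $W(\lambda,t)=\Omega((2\lambda)^k)$ whenever $k\ge2$ and $t<1+4/2^k$.
\item Moderate stretch: $W(\lambda,(4m-1)(1+\delta))=O(\delta^{-5})\cdot\lambda^{1/m}$. Conversely, let $t<4m+1$. Then $W(\lambda,t)=\Omega(\lambda)$ if $m=1$. For every $m$, we have $W(\lambda,t)=\Omega_m((\lambda/\log\lambda)^{1/j})$ with $j=\lfloor3m/2\rfloor$ unconditionally, and with $j=m$ under the Erd\H{o}s girth conjecture.
\item Large stretch: For all $t\ge2$, $W(\lambda,t)\le(\lambda t)^{O(1/t)}$. Conversely, $W(\lambda,t)\ge(\lambda t)^{\Omega(1/t)}$ for all $t\ge2$ and all $\lambda$ above an absolute constant.
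\end{enumerate}
\end{theorem}

Here and below, implied constants are absolute unless a subscript says otherwise. Item (i) shows that the optimal lightness grows in steps:
\[
W(\lambda,1+\eps)=\Theta\big((2\lambda)^k\big)\qquad\text{for }\ \frac{2.01}{2^k-1}\le\eps<\frac4{2^k}.
\]
For every $\eps<1$ it places $W$ between $\Omega((2/\eps)^{\ddim+1})$ and $O((2+4.02/\eps)^{\ddim+1})$. It also shows that the least stretch attainable with lightness $\lambda^{k+o(1)}$, as $\lambda\to\infty$, is $1+(2+O(2^{-k}))2^{-k}$. Item (ii) gives $W=\Theta_t(\lambda)$ for $3<t<5$. Under the girth conjecture it shows that the exponent of $\lambda$ is $(4+o(1))/t$ for large $t$. Item (iii) has no leading constant, so for $t\ge\ddim$ it reads
\[
W(\lambda,t)=1+\Theta\Big(\frac{\ddim+\log t}{t}\Big).
\]
The exact exponent of $\lambda$ remains open in the windows between the steps; these are listed at the end of the paper.

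We begin with a greedy spanner (Section \ref{sec:background}). In an arbitrary metric, we bound the number of places at which it adds edges, summed over all scales (Theorem \ref{thm:general} in Section \ref{sec:general}). We then use the doubling property to replace the edges of each scale by cheaper ones (Section \ref{sec:upper}). The lower bounds are in Section \ref{sec:lower}.

\paragraph{Related work.}
Filtser and Solomon \cite{FS20} showed that the greedy $(1+\eps)$-spanner is nearly optimal in doubling metrics, and built light spanners in time $\eps^{-O(\ddim)}n\log n$. This is faster than our construction by a logarithmic factor. General metrics admit stretch $(2k-1)(1+\eps)$ with lightness $O_\eps(n^{1/k})$ \cite{CW18}, and stretch $O(\alpha^{-1}\log n)$ with lightness $1+\alpha$ \cite{BFN19,FS20}.

Several of our tools have earlier sources. Treating dense and sparse regions separately goes back, for this problem, to \cite{Got15}. Charging edges to the drop in a sum of cluster diameters, and thereby reducing lightness to sparsity, is the method of \cite{LS23}, which builds on \cite{CW18,BLW19}. Our potential is an infimum over all connected covers, in the manner of Hausdorff measure, so no clustering has to be maintained. We also use ball growing \cite{Awe85}, the portals of shallow-light trees \cite{KRY95}, and the reweighting of Bartal, Filtser and Neiman \cite{BFN19}. Our lower bound for small stretch refines the ultrametric of \cite{La26}.

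\paragraph{Application to Euclidean spanners.}
Point sets in the plane have $t$-stretch spanners of lightness $1+O(1/t)$ for large $t$ \cite{LL92}. In higher dimension an extra logarithm is necessary and sufficient.

\begin{theorem}\label{thm:euclid}
In Euclidean space of any fixed dimension $q\ge3$, the worst-case optimal lightness of $t$-stretch spanners is $1+\Theta_q(\frac{\log t}t)$ as $t\to\infty$.
\end{theorem}

\subsection{Preliminaries and notation}

\noindent{\bf Graphs.}
We write $w(\cdot)$ for the weight of an edge, path or graph, and $B(x,r)$ for the closed ball of radius $r$ about $x$. Logarithms are to base $2$.

\smallskip\noindent{\bf Doubling constant.}
The doubling constant of $S$ is the least $\lambda$ such that every ball is covered by $\lambda$ balls of half the radius, all centered in $S$. Hence $\lambda^j$ balls of radius $r$ cover any ball of radius $2^jr$. We assume $\lambda\ge3$ throughout; three equally spaced points on a line already have $\lambda=3$. The function $W$ is nondecreasing in $\lambda$ and nonincreasing in $t$.

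\smallskip\noindent{\bf Nets.}
A \emph{$\rho$-net} of a set $Y$ is a subset whose points are at distance at least $\rho$ from one another, and which comes within distance $\rho$ of every point of $Y$.

\section{Background: Greedy spanners}\label{sec:background}
This section and the next apply to every finite metric. Fix a power of two $\eta\le2^{-8}$, a $(1+\eta)$-stretch spanner $H_0$, and a connected graph $T$ on $S$. Unless we say otherwise, $H_0$ is the complete graph and $T$ is an $\MST$.

We run the greedy algorithm of \cite{ADDJS93}, starting from $H=T$. Scan the edges $e=uv$ of $H_0\setminus T$ by nondecreasing weight, and insert $e$ if currently $d_H(u,v)>(1+32\eta)w(e)$. The following properties are standard.

\begin{lemma}\label{lem:greedy}
The final graph $H$ satisfies:
\begin{enumerate}
\item Stretch: $d\le d_H\le(1+34\eta)d$.
\item Detours: If $e=uv\in H\setminus T$, then every walk from $u$ to $v$ in $H$ that avoids $e$ is longer than $(1+32\eta)w(e)$.
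\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (i)} The stretch is at most $(1+\eta)(1+32\eta)\le1+34\eta$.

\noindent{\bf (ii)} The walk contains a path that closes a cycle $C$ with $e$. Let $f$ be the last inserted edge of $C\setminus T$. Then $w(f)\ge w(e)$, and so $w(C)-w(e)\ge w(C)-w(f)>(1+32\eta)w(f)\ge(1+32\eta)w(e)$.
\end{proof}

\noindent{\bf Levels.}
For $i\in\mathbb Z$ put $r_i=2^i$ and $\rho_i=\eta r_i$. Let $E_i$ consist of the edges of $H\setminus T$ with weight in $(r_i/2,r_i]$. By Lemma \ref{lem:greedy}(ii),
\begin{equation}\label{eq:detour}
\text{a walk that joins the ends of $e\in E_i$ and avoids $e$ is longer than }w(e)+16\rho_i .
\end{equation}
Let $Y_i$ be a $\rho_i$-net, under $d_H$, of the endpoints of $E_i$. For such an endpoint $u$, let $u'$ be a nearest point of $Y_i$. The graph $\Gamma_i$ on $Y_i$ has an edge $u'v'$ for each $e=uv\in E_i$, and $d_H(u',v')\le w(e)+2\rho_i$.

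This graph has no isolated vertices. It has no loops, since $w(e)>2\rho_i$. It has no parallel edges either: the heavier of two such edges $e$ would have a detour of length at most $w(e)+4\rho_i$ through the other, contradicting \eqref{eq:detour}.

The next lemma lets us discard an edge $uv$ once $u'$ and $v'$ are well connected.

\begin{lemma}\label{lem:replace}
Let $\Delta$ be a metric on $S$, possibly taking the value $\infty$, and let $t_0\ge1$. Suppose that each edge $e=uv$ of $H$ either satisfies $\Delta(u,v)\le t_0w(e)$, or lies in some $E_i$ and satisfies $\Delta(u',v')\le t_0w(e)$. Then $\Delta\le(1+40\eta)t_0\,d$.
\end{lemma}

\begin{proof}
Put $t=(1+40\eta)t_0$. We show $\Delta(x,y)\le t\,d(x,y)$ by induction on $d(x,y)$. An edge $e=uv$ on a shortest path from $x$ to $y$ in $H$ has $w(e)\le2d(x,y)$. If $e$ is of the second kind, then $d(u,u')$ and $d(v,v')$ are at most $\rho_i<2\eta w(e)<d(x,y)$. By induction, $\Delta(u,v)\le(t_0+4\eta t)w(e)\le(1+5\eta)t_0w(e)$. The last bound also holds for edges of the first kind. Sum along the path, and use $(1+34\eta)(1+5\eta)\le1+40\eta$.
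\end{proof}

\section{A weight bound for general metrics}\label{sec:general}
We now show that the sets $Y_i$ are small in total. Section \ref{sec:skeleton} defines a potential. Section \ref{sec:dense} uses it to pay for net-points in crowded regions, and Section \ref{sec:thin} pays for the rest. Throughout this section, distances and balls refer to $d_H$.

Let $h^*=\log(32/\eta)$. A point $y\in Y_i$ is \emph{$h$-dense} if $|Y_i\cap B(y,2^h\rho_i)|>48\cdot2^h$. Its \emph{rank} is the least $h\in\{0,\dots,h^*\}$ for which it is $h$-dense. If there is no such $h$, then $y$ is \emph{thin} and has rank $\infty$. In particular, a thin point has at most $1536/\eta$ points of $Y_i$ within distance $32r_i$.

\subsection{Skeletons}\label{sec:skeleton}
Regard each edge $e$ of $H$ as an interval of length $w(e)$, and extend $d_H$ to the points of these intervals. Then $T$ is a connected subset of a geodesic space.

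A \emph{$\sigma$-skeleton} is a finite family of nonempty subsets of $T$, called \emph{pieces}, with three properties:
\begin{itemize}
\item every piece has diameter at most $\sigma$;
\item the intersection graph of the pieces is connected;
\item every $x\in S$ has a piece \emph{near} it, that is, one meeting $B(x,\sigma)$.
\end{itemize}
The \emph{cost} of a family of pieces is the sum of their diameters. Let $\Phi(\sigma)$ be the infimum cost of a $\sigma$-skeleton. The function $\Phi$ is nonincreasing. Cutting $T$ into short closed intervals shows that $0\le\Phi\le w(T)$. Hence, for each integer $j\ge1$,
\begin{equation}\label{eq:telescope}
\sum_{i\in\mathbb Z}\big(\Phi(2^i)-\Phi(2^{i+j})\big)\le j\cdot w(T).
\end{equation}

A \emph{chain} is a path in the intersection graph. Any point of its first piece is joined to any point of its last piece by a walk that meets every piece of the chain and is no longer than its cost. This walk consists of geodesics of length at most $\sigma$ between points of $T$.

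\begin{lemma}\label{lem:mass}
Let $y,z\in S$ be at distance at least $\rho$. In a $(\rho/8)$-skeleton, take a chain from a piece near $y$ to a piece near $z$. Its pieces that lie in the open ball of radius $\rho/2$ about $y$ have total cost at least $\rho/4$.
\end{lemma}

\begin{proof}
The first piece lies in the open ball, and the last does not. The earliest piece that does not is at distance at least $\rho/2-\rho/8$ from $y$. The pieces before it lead to it from a point within $\rho/8$ of $y$, so they cost at least $\rho/4$.
\end{proof}

\subsection{Dense net-points}\label{sec:dense}

\begin{lemma}\label{lem:dense}
Let $\rho=\rho_i$, and let $X$ be the set of $h$-dense points of $Y_i$. Then
\[
\rho|X|\le8\big(\Phi(\rho/8)-\Phi(2^{h+3}\rho)\big).
\]
\end{lemma}

\begin{proof}
Assume $X\neq\emptyset$, and put $s=2^h\rho$. Take a maximal $Z\subseteq X$ with pairwise distances greater than $2s$. Let $U$ be the set of points of $Y_i$ within distance $2s$ of $Z$. Then $X\subseteq U$. The balls $B(z,s)$, $z\in Z$, are disjoint, so $|U|\ge48\cdot2^h|Z|$.

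Take any $(\rho/8)$-skeleton. Remove every piece that lies in the open ball of radius $\rho/2$ about a point of $U$. These balls are disjoint, so by Lemma \ref{lem:mass} we save at least $\rho|U|/4$. Now add the pieces $T\cap B(z,3s)$ for $z\in Z$, at a cost of at most $6s|Z|\le\rho|U|/8$. Each removed piece lies in an added piece, and each added piece contains a removed one. So the result is an $8s$-skeleton, and it is cheaper by at least $\rho|X|/8$.
\end{proof}

\subsection{Thin net-points}\label{sec:thin}
Fix a level $i$, and write $r=r_i$, $\rho=\rho_i$ and $\sigma=\rho/8$. Fix a $\sigma$-skeleton and a spanning tree $\mathcal T$ of its intersection graph. We use two operations. A \emph{merge} replaces some pieces by their union. A \emph{prune} removes an edge of $\mathcal T$ and deletes one of the two resulting subtrees. The surviving end of the removed edge is called the \emph{anchor}.

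\begin{lemma}\label{lem:local}
If $y\in Y_i$ has degree $p$ in $\Gamma_i$, then there is one operation with these properties:
\begin{enumerate}
\item Saving: It lowers the cost by at least $\min\{r,\ p\rho/8\}$.
\item Locality: All pieces involved, including the anchor, lie in $B(y,10r)$. Every point of a deleted piece is within distance $3r$ of the anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_p$ be the neighbors of $y$. They arise from edges $e_a=u_av_a$ of $E_i$ with $u_a'=y$ and $v_a'=y_a$. Choose a piece $A$ near $y$ and a piece $A_a$ near each $y_a$. Let $P_a$ be the path in $\mathcal T$ from $A$ to $A_a$.

\smallskip\noindent{\bf Case 1: some $P_a$ costs more than $9r$.}
Follow $P_a$ from $A$ until the cost first reaches $r$, at a piece $A^+$. This prefix lies in $B(y,r+2\sigma)$. Remove the next edge of $P_a$, and let $\mathcal K$ be the subtree that contains the prefix. If every path in $\mathcal K$ starting at $A^+$ costs less than $3r$, prune $\mathcal K$. This saves at least $r$ and satisfies (ii).

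Otherwise there are two disjoint chains, each of cost in $[3r,3r+\sigma]$. One starts at $A^+$ and stays in $\mathcal K$. The other continues along $P_a$ after $A^+$. Both lie in $B(y,4r+3\sigma)$.

Repeat the argument from the other end of $P_a$. Either we can prune there, or we find two such chains in $B(y_a,4r+3\sigma)$. The four chains are disjoint, because $P_a$ costs more than $8r+4\sigma$. Together they cost at least $12r$, while their union has diameter at most $2(4r+3\sigma)+r+2\rho\le10r$. Merge them. Since $d_H(y,y_a)\le r+2\rho$, item (ii) holds for all these operations.

\smallskip\noindent{\bf Case 2: every $P_a$ costs at most $9r$.}
Let $Q$ be the subtree $\bigcup_aP_a$. Its pieces lie in $B(y,10r)$. Let $P$ be a path of largest cost in $Q$. Call an index $a$ \emph{close} if some piece $C_a$ of $P$ lies in the open ball of radius $\rho/2$ about $y_a$. These balls are disjoint.

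Suppose that at least $p/2$ indices are not close. By Lemma \ref{lem:mass}, the pieces of $Q\setminus P$ cost at least $p\rho/8$. The union of all pieces of $Q$ has diameter at most the cost of $P$. So merging $Q$ saves at least $p\rho/8$.

Suppose instead that at least $p/2$ indices are close. The two paths in $Q$ from $A$ to the ends of $P$ cover $P$. One of them therefore contains $q\ge p/4$ of the pieces $C_a$. Renumber so that these are $C_1,\dots,C_q$, in order from $A$. Let $\ell_a$ be the cost of the path from $A$ to $C_a$ inclusive, and put $g_a=\ell_a-w(e_a)$.

A geodesic of length at most $\rho$ between points of $T$ cannot enter an edge of $E_i$, since it would have to cross the whole edge. Hence the walk that goes from $u_a$ to $y$, along the chain from $A$ to $C_a$, and then through $y_a$ to $v_a$, avoids $E_i$. Its length is at most $\ell_a+3\rho$. By \eqref{eq:detour}, $g_1>13\rho$.

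Next, walk from $u_{a+1}$ through $y$ to $u_a$, cross $e_a$, and go through $y_a$ to a point where $C_a$ meets the next piece. Follow the chain to $C_{a+1}$, and go through $y_{a+1}$ to $v_{a+1}$. This walk avoids $e_{a+1}$ and has length at most $w(e_a)+\ell_{a+1}-\ell_a+5\rho$. By \eqref{eq:detour}, $g_{a+1}-g_a>11\rho$. Thus $g_q>11q\rho$.

Finally, $e_q$ and the walk from $u_q$ to $v_q$ form a closed walk of length at most $2\ell_q-g_q+3\rho$. It meets every piece on the path from $A$ to $C_q$. The union of these pieces thus has diameter at most $\frac12(2\ell_q-g_q+3\rho)+2\sigma$. Merging them saves at least $g_q/2-2\rho\ge q\rho\ge p\rho/4$.
\end{proof}

\begin{lemma}\label{lem:thin}
The edges $uv\in E_i$ for which $u'$ or $v'$ is thin have total weight
\[
O(\eta^{-2})\cdot\big(\Phi(\rho/8)-\Phi(32r)\big).
\]
\end{lemma}

\begin{proof}
Repeatedly choose a remaining thin point of largest degree in $\Gamma_i$, and discard all thin points within distance $32r$ of it. Let $Z$ be the set of chosen points, and let $p_z$ be the degree of $z\in Z$. Each step discards at most $1536/\eta$ points. So the edges in question weigh at most $1536\,\eta^{-1}r\sum_zp_z$.

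Thinness also gives $p_z\le1536/\eta$. The operation of Lemma \ref{lem:local} at $z$ therefore saves at least $p_z\rho/1536$. Perform these operations for all $z\in Z$. They involve disjoint sets of pieces, since the balls $B(z,10r)$ are disjoint. In particular no anchor is deleted, and the prunes leave a nonempty subtree of $\mathcal T$. Merges preserve connectivity, and create pieces of diameter at most $20r$. Every point of $S$ remains within $3r+\sigma$ of some piece. The result is a $32r$-skeleton. As the initial skeleton was arbitrary, $\rho\sum_zp_z\le1536(\Phi(\rho/8)-\Phi(32r))$. The lemma follows, since $r=\rho/\eta$.
\end{proof}

Summing Lemmata \ref{lem:dense} and \ref{lem:thin} over the levels gives the result of this section.

\begin{theorem}\label{thm:general}
In every finite metric the following hold.
\begin{enumerate}
\item Dense points: For $0\le h\le h^*$, $\ \sum_ir_i\,|\{y\in Y_i\text{ of rank }h\}|\le8(h+6)\eta^{-1}w(T)$.
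\item Thin points: The edges $uv\in E_i$ with $u'$ or $v'$ thin, taken over all $i$, weigh $O(\eta^{-2}\log\frac1\eta)\,w(T)$.
\item All points: $\sum_ir_i|Y_i|=O(\eta^{-2}\log\frac1\eta)\,w(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (i) and (ii) follow from the two lemmata and \eqref{eq:telescope}. For (iii), sum (i) over $h$. Then note that each thin point of $Y_i$ is an end of an edge counted in (ii), and that this edge weighs more than $r_i/2$.
\end{proof}

\section{Light spanners for doubling metrics}\label{sec:upper}
From now on $S$ has doubling constant at most $\lambda$, and balls again refer to $d$. By Theorem \ref{thm:general} and Lemma \ref{lem:replace}, it remains to connect the neighbors in each $\Gamma_i$ at a small cost per vertex. We do this in three ways, one for each range of stretch.

\subsection{Small stretch}
Centering each star at the fullest ball lets us use the doubling constant with no loss.

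\begin{lemma}\label{lem:stars}
Let $Y,M\subseteq S$, where every point of $S$ is within distance $\tau\ge0$ of $M$. For each $s>0$ and integer $k\ge1$ there is a set of edges with these properties:
\begin{enumerate}
\item Size: There are at most $\lambda^k|Y|$ edges, each of length at most $2^ks$.
\item Stretch: Any $u,v\in Y$ with $d(u,v)\le(2^k-1)s-\tau$ are joined by a path of length at most $d(u,v)+2(s+\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At first all points of $Y$ are \emph{live}. While live points remain, choose $x\in M$ to maximize the number $N\ge1$ of live points in $B(x,s+\tau)$. Join $x$ to every live point in $B(x,2^ks)$, and then kill the live points in $B(x,s+\tau)$.

\noindent{\bf (i)} The ball $B(x,2^ks)$ is covered by $\lambda^k$ balls of radius $s$. Each of them lies in a ball of radius $s+\tau$ centered in $M$. So the round adds at most $\lambda^kN$ edges, and it kills $N$ points.

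\noindent{\bf (ii)} Say $u$ dies no later than $v$, in the round with center $x$. Then $d(x,u)\le s+\tau$ and $d(x,v)\le s+\tau+d(u,v)\le2^ks$. So both points are joined to $x$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $\eps_0=2/(2^k-1)$ and $0<\delta\le1$. In time $(2^k/\delta)^{O(\ddim)}n\log^2n$ we can build a spanner $R$ with
\begin{enumerate}
\item Stretch: $1+(1+\delta)\eps_0$.
\item Weight: $O(\delta^{-3})(2\lambda)^k\cdot w(\MST(S))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rounding down, assume $\delta=2^{-b}$ for an integer $b\ge0$. Set $\eta=2^{-(k+b+7)}$ and $h_0=b+12$, so that $h^*=k+h_0$. Let $L_i$ be the set of points of $Y_i$ with rank at most $h_0$. The spanner $R$ contains $T$ and, for every $i$, the following edges:
\begin{itemize}
\item the \emph{kept} edges, which are those $uv\in E_i$ with $u'\notin L_i$ or $v'\notin L_i$;
\item for each $a\in\{j\delta r_i/8:1\le j\le16/\delta\}$, the edges of Lemma \ref{lem:stars} for $Y=L_i$, $s=a/(2^k-1)$ and $\tau=\rho_i$, where $M$ is a $\rho_i$-net of $S$ under $d_H$.
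\end{itemize}

\noindent{\bf (i)} Suppose $e=uv\in E_i$ is not kept. Take the least $a\ge w(e)+3\rho_i$ in our list. Then $a\le(1+6\eta+\delta/4)w(e)$ and $d(u',v')\le a-\rho_i$. By Lemma \ref{lem:stars}(ii) and $\eps_0\le2$,
\[
d_R(u',v')\le w(e)+4\rho_i+\eps_0a\le t_0w(e),\qquad\text{where }t_0=1+20\eta+(1+\delta/4)\eps_0<4.
\]
By Lemma \ref{lem:replace}, the stretch is at most $t_0+160\eta$. This is at most $1+(1+\delta)\eps_0$, because $180\eta\le\frac34\delta\eps_0$.

\noindent{\bf (ii)} Star edges of level $i$ have length at most $4r_i$. By Theorem \ref{thm:general}(i), the stars weigh $O(\delta^{-1}\lambda^kh_0^2\eta^{-1})w(T)$ in all. By Theorem \ref{thm:general}(ii), the kept edges with $u'$ or $v'$ thin weigh $O(\delta^{-2}4^k(k+b))w(T)$. As $\lambda\ge3$, both quantities are $O(\delta^{-3})(2\lambda)^kw(T)$.

For the other kept edges, we claim that if $h_0\le h\le h^*$, then each vertex of $\Gamma_i$ has at most
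\[
48\cdot2^h\lambda^{h^*-h}=48\cdot2^{h_0}\lambda^k(2/\lambda)^{h-h_0}
\]
neighbors of rank greater than $h$. Indeed, its neighbors lie in a ball of radius $2r_i$, which is covered by $\lambda^{h^*-h}$ balls of radius $2^h\rho_i/16$. Each of these has $d_H$-diameter at most $2^h\rho_i$. If it contains a point that is not $h$-dense, then it contains at most $48\cdot2^h$ points of $Y_i$. This proves the claim.

Charge each remaining kept edge $uv$ to whichever of $u',v'$ has the smaller rank $h$. The other one has rank greater than $\max\{h_0,h-1\}$. Since $\Gamma_i$ is simple, the claim and Theorem \ref{thm:general}(i) bound the total weight by
\[
\sum_{h\ge0}\frac{8(h+6)}{\eta}\cdot48\cdot2^{h_0}\lambda^k\Big(\frac23\Big)^{\max\{0,\,h-1-h_0\}}w(T)
=O\big(h_0^2\,2^{h_0}\eta^{-1}\lambda^k\big)w(T).
\]
This too is $O(\delta^{-3})(2\lambda)^kw(T)$.

\noindent{\bf Runtime.}
Let $H_0$ be the hierarchical spanner \cite{GGN06,GR08} with parameter $c=32/\eta$; see \cite[Section 2]{Got15}. In a nested hierarchy of $2^j$-nets, it joins all points of the $j$-th net that are within distance $c2^j$. It has stretch $1+\eta$ and $\eta^{-O(\ddim)}n$ edges, and it can be built in time $\eta^{-O(\ddim)}n\log n$. Let $T$ consist of an $\MST$ of $H_0$, of weight $w_0$ say, and all edges of $H_0$ of weight at most $w_0/n^2$. Then $w(T)\le4w(\MST(S))$, and the other edges of $H_0$ occupy $O(\log n)$ levels.

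At level $i$ we run Dijkstra searches in the current graph $H$, cut off at distance $32r_i$. They perform the greedy tests, and compute $Y_i$, the ranks, the net $M$, and the points of $M$ within distance $4r_i$ of each point of $L_i$. For each of these tasks the sources are $\Omega(\eta r_i)$-separated, and each source is used $\eta^{-O(\ddim)}$ times. Hence each vertex is reached by $\eta^{-O(\ddim)}$ searches. To build the stars, we keep the live counts of the points of $M$ in a heap. Altogether a level takes time $\eta^{-O(\ddim)}n\log n$.
\end{proof}

\subsection{Moderate stretch}
Here one doubling is spread over $m$ steps of ball growing. Joining every point to the center would cost an extra factor $m$, so we join only a few portals.

\begin{lemma}\label{lem:grow}
Let $Y\subseteq S$, $a>0$ and $0<\eta\le1$. There is a set of edges with these properties:
\begin{enumerate}
\item Weight: It weighs at most $5\eta^{-1}\lambda^{1/m}a|Y|$.
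\item Stretch: Any $u,v\in Y$ with $d(u,v)\le a$ are joined by a path of length at most $(4m-1+4\eta m)a$.
\end{enumerate}
\end{lemma}

\begin{proof}
While live points remain in $Y$, choose $x\in S$ to maximize the number of live points in $B(x,ma)$. Let $N_j$ count the live points in $B(x,ja)$. Then $N_{2m}\le\lambda N_m$, so some $j$ with $m\le j<2m$ has $N_{j+1}\le\lambda^{1/m}N_j$.

On the live points of $B(x,(j+1)a)$, form the graph of pairs at distance at most $a$. Add a spanning tree of each of its components. Put $\beta=\eta ma$. In each of these trees $F$ whose diameter exceeds $\beta$, take a maximal set of \emph{portals} at pairwise tree distance greater than $\beta$, and join them to $x$. Then kill the live points of $B(x,ja)$.

\noindent{\bf (i)} The trees weigh at most $aN_{j+1}$. In the continuous tree $F$, the balls of radius $\beta/2$ about the portals are disjoint, and each has length at least $\beta/2$. So the portal edges of $F$ weigh at most $2ma\cdot2w(F)/\beta=4w(F)/\eta$. The round thus costs at most $5\eta^{-1}a\lambda^{1/m}N_j$, and it kills $N_j$ points.

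\noindent{\bf (ii)} In the first round that kills $u$ or $v$, the two points lie in one tree. If its diameter is at most $\beta$, we are done. Otherwise each point is within tree distance $\beta$ of a portal. The path through these portals and $x$ has length at most $d(u,x)+d(v,x)+4\beta\le(2j+1)a+4\beta$.
\end{proof}

\begin{theorem}\label{thm:moderate}
For $0<\delta\le1$, there is a spanner with stretch $(4m-1)(1+\delta)$ and lightness $O(\delta^{-5})\lambda^{1/m}$.
\end{theorem}

\begin{proof}
Let $\eta$ be the largest power of two not exceeding $\delta/256$. Let $R$ consist of $T$ and the edges of Lemma \ref{lem:grow} for each $Y_i$ and each multiple $a$ of $\rho_i$ in $(0,2r_i]$. By Theorem \ref{thm:general}(iii), the lightness is $O(\eta^{-4}\log\frac1\eta)\lambda^{1/m}$.

For $e=uv\in E_i$, one of these values satisfies $d(u',v')\le w(e)+2\rho_i\le a\le(1+6\eta)w(e)$. Hence $d_R(u',v')\le(4m-1)(1+2\eta)(1+6\eta)w(e)$. By Lemma \ref{lem:replace}, the stretch is at most $(4m-1)(1+50\eta)$.
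\end{proof}

\subsection{Large stretch}
To bring the lightness close to $1$, we shrink the $\MST$ edges by a factor $\alpha$, as in \cite{BFN19}. This can raise the doubling dimension, but Theorem \ref{thm:general} does not depend on the dimension. We grow clusters in the new metric until they are large enough to pay for stars in the original one.

\begin{theorem}\label{thm:large}
For $0<\alpha\le1$, there is a spanner with lightness $1+O(\alpha)$ and stretch $O(\alpha^{-1}\log(\lambda/\alpha))$.
\end{theorem}

\begin{proof}
Let $T$ be an $\MST$ of $S$. In the complete graph, multiply the weights of the edges of $T$ by $\alpha$. Let $\hat d$ be the resulting shortest path metric, so that $\alpha d\le\hat d\le d$. Apply Sections \ref{sec:background} and \ref{sec:general} to $(S,\hat d)$ and $T$, with $\eta=2^{-8}$. This gives
\begin{equation}\label{eq:alpha}
\sum_ir_i|Y_i|=O(\alpha)\,w(\MST(S)).
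\end{equation}

Start with $R=T$. To \emph{buy} an edge of $\Gamma_i$ is to add to $R$ a shortest path between its ends in the reweighted graph. The ends are at $\hat d$-distance at most $2r_i$. In the original weights, therefore, a purchase adds at most $2r_i$ to $w(R)$, and provides a path of length at most $2r_i/\alpha$.

Let $K=O(\log(\lambda/\alpha))$ be the least positive integer with $2^K\ge(4K+1)\lambda/\alpha$. We treat each $\Gamma_i$ in three steps. Let $N_j(x)$ be the set of vertices within $j$ hops of $x$ in the subgraph induced by the live vertices.

First, while some live $x$ and some $0\le j<K$ satisfy $|N_{j+1}(x)|\le2|N_j(x)|$, buy a breadth-first tree of $N_{j+1}(x)$ and kill $N_j(x)$. This takes at most $2|Y_i|$ purchases. Afterwards, the ends of any edge of $\Gamma_i$ with a dead end are joined by at most $2K$ bought edges.

Second, every surviving vertex $x$ has $|N_K(x)|\ge2^K$. Take a maximal set $Z$ of survivors at pairwise hop distance greater than $2K$. Then $|Z|\le2^{-K}|Y_i|$. Buy a breadth-first forest of the survivors rooted at $Z$. It has depth at most $2K$, and takes at most $|Y_i|$ purchases.

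Third, the roots of two adjacent survivors are at $d$-distance at most $s=2(4K+1)r_i/\alpha$. Apply Lemma \ref{lem:stars} to $Z$ in the metric $d$, with this $s$ and with $k=1$, $M=S$, $\tau=0$. It joins such roots by paths of length at most $3s$, and adds weight at most $2s\lambda|Z|\le4r_i|Y_i|$.

Level $i$ adds weight at most $10r_i|Y_i|$, so the lightness is $1+O(\alpha)$ by \eqref{eq:alpha}. Each $uv\in E_i$ has $d_R(u',v')\le4s=O(K/\alpha)\hat d(u,v)$. Each $uv\in T$ has $d_R(u,v)=\hat d(u,v)/\alpha$. Lemma \ref{lem:replace}, applied to $(S,\hat d)$ with $\Delta=d_R$, yields $d_R\le O(K/\alpha)\hat d\le O(K/\alpha)d$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Small stretch}

\begin{lemma}\label{lem:lb-small}
If $k\ge2$ and $t<1+4/2^k$, then $W(\lambda,t)\ge\frac2{81}(2\lambda)^k$.
\end{lemma}

\begin{proof}
Take $n=\lambda^k$ points, divided into stars indexed by the strings $x\in\{1,\dots,\lambda\}^{k-1}$. Each star has a center and $\lambda-1$ leaves. The leaves are at distance $1$ from the center and $2$ from one another. Put $D=2^{k-1}$. For points in distinct stars $x,x'$, let $l$ be the largest index with $x_l\ne x'_l$. Their distance is $2^l$ if $l<k-1$. If $l=k-1$, it is $D$ plus the number of centers among the two points.

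An \emph{$l$-group} consists of all stars that share the coordinates above $l$. Thus a $0$-group is a star, and the $(k-1)$-group is the whole space. A \emph{block} is a $(k-2)$-group. Each block is a metric space of diameter at most $D$, since its stars have diameter $2$ and lie at ultrametric distances of at least $2$. Distances between blocks lie in $[D,D+2]\subseteq[D,2D]$, and they change by at most $1$ when one point moves within its block. So the triangle inequality holds.

A ball of radius less than $2$ has at most $\lambda$ points. Any other ball lies in an $l$-group, for some $l\ge1$ with $2^l$ at most its radius. That group is a union of $\lambda$ groups of order $l-1$, each contained in a ball of radius $2^{l-1}$. So the doubling constant is at most $\lambda$. Connecting the groups through their leaves gives a spanning tree of weight at most $n+\sum_{l\ge1}2^l\lambda^{k-l}\le3n$.

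Let $u,v$ be leaves in different blocks, so that $d(u,v)=D$. Every other point $z$ has $d(u,z)+d(z,v)\ge D+2$. Since $t<1+2/D$, every $t$-stretch spanner contains the edge $uv$. There are $\frac12(1-1/\lambda)^3n^2\ge\frac4{27}n^2$ such pairs, so the lightness is at least $\frac4{81}nD$.
\end{proof}

\subsection{Moderate and large stretch}
Let $G$ be a connected unweighted graph of girth greater than $t+1$, and take a $t$-stretch spanner of its shortest path metric. Replacing each spanner edge by a shortest path gives a subgraph of stretch at most $t$, which must be all of $G$. So the spanner has lightness greater than $|E(G)|/|V(G)|$.

We use three facts about girth.
\begin{itemize}
\item Erd\H{o}s and Sachs \cite{ES63} showed that for $D,g\ge3$ there is a connected $D$-regular graph of girth at least $g$ on at most $D^g$ vertices.
\item Lazebnik, Ustimenko and Woldar \cite{LUW95} constructed $N$-vertex graphs of girth at least $4m+2$ with $\Omega_m(N^{1+1/a})$ edges, where $a=3m-1$.
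\item The girth conjecture \cite{Erd64} asserts that $a=2m$ is possible.
\end{itemize}

\begin{lemma}\label{lem:lb-moderate}
Let $t<4m+1$. If $m=1$, then $W(\lambda,t)=\Omega(\lambda)$. In general, suppose that for some integer $a\le4m$ and all large $N$, there are $N$-vertex graphs of girth at least $4m+2$ with $\Omega_m(N^{1+1/a})$ edges. Then $W(\lambda,t)=\Omega_m((\lambda/\log\lambda)^{1/j})$, where $j=\lceil a/2\rceil$.
\end{lemma}

\begin{proof}
For $m=1$, take the incidence graph of a projective plane of prime order $q=\Theta(\lambda)$ with $2q+2\le\lambda$. It is $(q+1)$-regular and has girth $6$. Balls of radius less than $2$ have at most $q+2$ vertices. The whole graph is covered by $2q+2$ balls of radius $1$, centered at the points of one line and at the lines through one point. So its doubling constant is at most $\lambda$.

In general, delete edges until exactly $ND/2$ remain, for an even $D=\Theta_m(N^{1/a})$. Split the vertices so that all degrees are at most $D$. This leaves at most $2N$ vertices and does not lower the girth. Repeatedly delete vertices of degree less than $D/4$. Fewer than $ND/2$ edges are lost, so some component $G$ survives, with all degrees in $[D/4,D]$. Its metric requires lightness at least $D/8$.

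A ball $B(x,r)$ with $r<2j+1$ is covered by the balls of radius $r/2$ about the at most $2D^j$ vertices of $B(x,j)$. For $r\ge2j+1$, it suffices to cover all of $G$ by balls of radius $j$. By the girth, each such ball has at least $(D/4-1)^j$ vertices. So a random set of $O(N\log N/(D/4-1)^j)=O_m(D^j\log D)$ centers succeeds with positive probability. The doubling constant is therefore $O_m(D^j\log D)$. Now take $N$ as large as $\lambda$ allows.
\end{proof}

\begin{lemma}\label{lem:lb-lambda}
For $t\ge2$ and sufficiently large $\lambda$, we have $W(\lambda,t)\ge\lambda^{\Omega(1/t)}$.
\end{lemma}

\begin{proof}
Put $g=\lfloor t\rfloor+2\le2t$. If $\lambda\ge4^g$, take a $D$-regular graph of girth at least $g$ on at most $\lambda$ vertices, where $D=\lfloor\lambda^{1/g}\rfloor\ge4$. It requires lightness $D/2=\lambda^{\Omega(1/t)}$.

Otherwise $\log\lambda<4t$. Take a connected $4$-regular graph on $N\le\lambda/20$ vertices with girth $g'=\Omega(\log\lambda)$. Replace each edge by a path of $\ell=\lceil(t+2)/g'\rceil=O(t/\log\lambda)$ edges. The new graph has girth greater than $t+1$, with $2N\ell$ edges and $2N\ell-N$ vertices. So it requires lightness $1+\frac1{2\ell}=\lambda^{\Omega(1/t)}$. A ball of radius $r$ meets each of the $2N$ paths in at most two subpaths of length at most $2r$. Five balls of radius $r/2$ cover such a subpath, so the doubling constant is at most $20N$.
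\end{proof}

The term $\log t$ comes from a drawing of a graph of large girth, with a small gap cut out of every edge.

\begin{lemma}\label{lem:lb-euclid}
For all sufficiently large $t$, there is a finite subset of $\mathbb R^3$ on which every $t$-stretch spanner has lightness $1+\Omega(\frac{\log t}t)$.
\end{lemma}

\begin{proof}
We may assume that $t$ is an integer. Put $g=\lfloor\frac15\log t\rfloor$ and $\theta=g/(16t)$. Passing to a bipartite double cover, take a connected $4$-regular bipartite graph $G$ of girth at least $g$ on $N\le2\cdot4^g$ vertices. For large $t$ we have $4N\theta\le1/(12N)$.

Label the vertices by distinct multiples of $1/N$ in $(0,1]$. For an edge with left label $a$ and right label $b$, draw the segment $p_{ab}(z)=((1-z)a,\,zb,\,z)$, $0\le z\le1$. We call $z$ the \emph{height}. Each $p_{ab}$ is $\sqrt3$-Lipschitz. So for $p=p_{ab}(z)$ and $p'=p_{a'b'}(z')$,
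\begin{equation}\label{eq:sep}
\max\{(1-z)|a-a'|,\ z|b-b'|\}\le\|p-p_{a'b'}(z)\|\le3\|p-p'\|.
\end{equation}
From each segment remove the points with $|z-\frac12|<\theta$. This leaves two \emph{legs}, whose \emph{tips} face each other across a gap. Let $\Lambda\le4N$ be the total length of the legs. Let $S$ consist of the points of the legs whose height is a multiple of $\tau$. Here $\tau$ divides $1/(16t)$, and it will tend to $0$ with $t$ fixed. The legs form $N$ connected sets, so $w(\MST(S))\le\Lambda+2\sqrt3\,\theta N\le\Lambda+3.5N\theta$.

Let $R$ be a $t$-stretch spanner. Call an edge \emph{internal} if its ends lie on one leg. Consider consecutive points of a leg, with heights in $[\sqrt\tau,1-\sqrt\tau]$. They are joined in $R$ by a path of length at most $\sqrt3\,t\tau$. By \eqref{eq:sep}, for small $\tau$ this path stays on the leg, so some internal edge covers the interval between them. Hence the internal edges weigh at least $\Lambda-o(1)$.

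We claim that the other edges weigh at least $4N\theta$. This is clear if one of them has length at least $1/(12N)$, so assume that none does. By \eqref{eq:sep}, every edge of $R$ then has one of two types. Either its ends lie on one segment, or they lie on two segments that share a vertex of $G$, and both are within height $\frac14$ of that vertex.

Suppose that no edge of $R$ joins the two legs of some segment $e$. Take a path in $R$ between the tips of $e$ of length at most $2\sqrt3\,\theta t<(g-1)/2$. Reroute each of its edges along the drawing, following the common segment or passing through the shared vertex. The resulting walk avoids the gap of $e$, so it traverses at least $g-1$ other segments. Its height therefore varies by a total of at least $(g-1)/2$ within $[\frac14,\frac34]$. Only edges of the first type contribute to this variation, and each contributes at most its length. This is a contradiction.

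So each of the $2N$ gaps is crossed by its own edge, of length at least $2\theta$, which proves the claim. The lightness is at least $(\Lambda+4N\theta-o(1))/(\Lambda+3.5N\theta)=1+\Omega(\theta)$.
\end{proof}

The replacement of greedy edges in Section \ref{sec:upper} cannot simply be omitted. Taking $q=t$ below gives a metric on which the greedy spanner has lightness $\Omega(\sqrt t)$, although Theorem \ref{thm:main} provides lightness $O(1)$.

\begin{lemma}\label{lem:lb-greedy}
For integers $t\ge2$ and $q\ge1$, there is a metric of doubling dimension $O(q)$ on which the greedy $t$-stretch spanner has lightness $\Omega(t^{q/(2t+2)})$.
\end{lemma}

\begin{proof}
Take the $n$ points of a torus $\mathbb Z_M^q$, with $M>2t+2$. Put $D=\frac12(t+1)^{q/(2t+2)}$. Join each pair whose difference lies in $\{\pm1\}^q$ independently with probability $D/2^q$. The expected number of edges is $nD/2$. For $3\le j\le t+1$, at most $(2^j/\sqrt j)^q$ closed walks of $j$ such steps start at a given point. As $j^{1/j}$ is decreasing, the expected number of $j$-cycles is at most $nD^jj^{-q/2}\le n2^{-j}$. Deleting an edge from each short cycle gives a graph $G$ of girth greater than $t+1$ with at least $n(D/2-1/4)$ edges.

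Define the distance of two distinct points to be their $\ell_\infty$ distance on the torus, plus $1$ if they are adjacent in $G$, and plus $2$ otherwise. This is a metric within a factor $3$ of the $\ell_\infty$ metric, so its doubling dimension is $O(q)$. Its $\MST$ weighs at most $3n$. The greedy algorithm scans the edges of $G$ first, and keeps all of them.
\end{proof}

It remains to assemble the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:euclid}]
Item (i) of Theorem \ref{thm:main} is Theorem \ref{thm:small} together with Lemma \ref{lem:lb-small}. Item (ii) is Theorem \ref{thm:moderate} together with Lemma \ref{lem:lb-moderate}, applied with $a=3m-1$ and with $a=2m$.

For the upper bound in (iii), let $C\ge1$ bound the implied constants in Theorem \ref{thm:large}, and put $\alpha=C\log(\lambda t)/t$. If $\alpha\le1$, that theorem gives stretch at most $t$, since $1/\alpha\le t$. The lightness is at most $1+C\alpha\le(\lambda t)^{O(1/t)}$. If $\alpha>1$, then $(\lambda t)^{1/t}>2^{1/C}$, so constant factors can be absorbed into the exponent. For $t\ge8$ we then use (ii) with $\delta=1$ and $m=\lfloor t/8\rfloor$. For $2\le t<8$ we use (i) with $k=2$ and $\delta=\frac12$.

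For the lower bound in (iii), Lemma \ref{lem:lb-lambda} gives $\log W=\Omega(\frac{\log\lambda}t)$, which suffices when $t$ is bounded. Finite subsets of $\mathbb R^q$ have doubling constant $2^{O(q)}$. So for large $t$ and $\lambda$, Lemma \ref{lem:lb-euclid} also gives $\log W=\Omega(\frac{\log t}t)$. Finally, Theorem \ref{thm:euclid} follows from Lemma \ref{lem:lb-euclid} and the upper bound in (iii).
\end{proof}

\paragraph{Open problems.}
We have not determined the exponent of $\lambda$ for stretch $1+\eps$ with $\frac2{2^k}\le\eps\le\frac2{2^k-1}$, where it lies between $k$ and $k+1$. Nor have we determined it for stretch in $[4m+1,4m+3]$. Does it take intermediate values in these windows? Can the exponent $1/m$ be proved optimal for $m\ge2$ without the girth conjecture? It would also be interesting to attain the bound of Theorem \ref{thm:main}(i) in time $2^{O(\ddim)}(n\log n+\lambda^kn)$ for fixed $\delta$.

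\begin{thebibliography}{ADD+93}
\small
\bibitem[ADD+93]{ADDJS93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 9, 1993.
\bibitem[Awe85]{Awe85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32, 1985.
\bibitem[BFN19]{BFN19} Y.~Bartal, A.~Filtser, and O.~Neiman. On notions of distortion and an almost minimum spanning tree with constant average distortion. \emph{J. Comput. Syst. Sci.}, 105, 2019.
\bibitem[BLW19]{BLW19} G.~Borradaile, H.~Le, and C.~Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. In \emph{SODA}, 2019.
\bibitem[CW18]{CW18} S.~Chechik and C.~Wulff-Nilsen. Near-optimal light spanners. \emph{ACM Trans. Algorithms}, 14, 2018.
\bibitem[Erd64]{Erd64} P.~Erd\H{o}s. Extremal problems in graph theory. In \emph{Theory of Graphs and its Applications}, 1964.
\bibitem[ES63]{ES63} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg}, 12, 1963.
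\bibitem[FN22]{FN22} A.~Filtser and O.~Neiman. Light spanners for high dimensional norms via stochastic decompositions. \emph{Algorithmica}, 84, 2022.
\bibitem[FS20]{FS20} A.~Filtser and S.~Solomon. The greedy spanner is existentially optimal. \emph{SIAM J. Comput.}, 49, 2020.
\bibitem[GGN06]{GGN06} J.~Gao, L.~Guibas, and A.~Nguyen. Deformable spanners and applications. \emph{Comput. Geom.}, 35, 2006.
\bibitem[Got15]{Got15} L.~Gottlieb. A light metric spanner. In \emph{FOCS}, 2015. arXiv:1505.03681.
\bibitem[GR08]{GR08} L.~Gottlieb and L.~Roditty. An optimal dynamic spanner for doubling metric spaces. In \emph{ESA}, 2008.
\bibitem[KRY95]{KRY95} S.~Khuller, B.~Raghavachari, and N.~Young. Balancing minimum spanning trees and shortest-path trees. \emph{Algorithmica}, 14, 1995.
\bibitem[LL92]{LL92} C.~Levcopoulos and A.~Lingas. There are planar graphs almost as good as the complete graphs and almost as cheap as minimum spanning trees. \emph{Algorithmica}, 8, 1992.
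\bibitem[LLS+26]{La26} A.~La, H.~Le, S.~Solomon, C.~Than, Vinayak, S.~Yang, and T.~Zhang. Optimal bounds for spanners and tree covers in doubling metrics. In \emph{SoCG}, 2026. arXiv:2508.11555.
\bibitem[LS23]{LS23} H.~Le and S.~Solomon. A unified framework for light spanners. In \emph{STOC}, 2023. arXiv:2008.10582.
\bibitem[LUW95]{LUW95} F.~Lazebnik, V.~Ustimenko, and A.~Woldar. A new series of dense graphs of high girth. \emph{Bull. Amer. Math. Soc.}, 32, 1995.
\end{thebibliography}

\end{document}
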